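\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\para}[1]{\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1.}\ }

\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}

\title{The optimal degree of a faithful tropicalization in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

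\begin{document}

\begin{abstract}
Baker, Payne and Rabinoff showed that any finite subgraph of a Berkovich curve is mapped isometrically by the tropicalization of some toric embedding. We determine the degree that such an embedding needs when the toric variety is a fixed projective space $\PP^n$, $n\ge3$. For curves of genus $g$ and subgraphs with $m$ leaves, with $N=2g+m$ large, every line bundle of degree at least $g+\delta_n(N)$ gives such an embedding, and this bound cannot be lowered by one. Here $\delta_n$ is an elementary function defined in terms of primitive lattice vectors. If the line bundle may be chosen freely, the degree needed is $c_nN^{1+1/n}+o(N)$ for an explicit constant $c_n$. For minimal skeleta in $\PP^3$ it is asymptotic to $\frac38(3\zeta(3))^{1/3}g^{4/3}$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Payne \cite{Pay09}, the topology of the analytification of a quasiprojective variety can be recovered from its tropicalizations. Baker, Payne and Rabinoff \cite[Theorem~1.1]{BPR16} proved the same for the metric on an analytic curve: each finite subgraph is mapped isometrically by the tropicalization of some toric embedding, and of every embedding that dominates it. Gubler, Rabinoff and Werner \cite{GRW16} extended this to higher dimensions. These theorems control neither the dimension of the toric variety nor the degree of the embedding. In this paper we control both for curves, and find the best possible degree in each dimension.

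\medskip

Let $K$ be a complete, algebraically closed, nontrivially valued nonarchimedean field, and let $X$ be a smooth connected projective curve of genus $g$ over $K$. A \emph{finite subgraph} $\Gamma$ of $X^\an$ is a compact connected subgraph of a skeleton. A \emph{tip} of $\Gamma$ is a leaf that is not a point of positive genus; for example, the minimal skeleton has no tips. A closed embedding $\iota:X\hookrightarrow\PP^n$ is \emph{faithful on $\Gamma$} if its image meets the dense torus and the tropicalization map takes $\Gamma$ homeomorphically and isometrically onto its image, where lengths in the image are lattice lengths.

Dimension and degree have been studied separately. Baker and Rabinoff \cite[Theorem~8.2]{BR15} showed that any skeleton is mapped isometrically by the tropicalization of some map to $\PP^3$, and Gunn and Jell \cite{GJ19} constructed fully faithful tropicalizations of Mumford curves in dimension three. Neither theorem bounds the degree. Kawaguchi and Yamaki \cite[Theorem~1.2]{KY21} showed that for $g\ge2$ any skeleton is faithfully tropicalized by sections of any line bundle of degree at least $3g-1$, with no restriction on the number of sections, and they asked for the optimal degree \cite[Question~1.4]{KY21}. In classical geometry one would combine the two results by a generic projection. This has no tropical counterpart (compare \cite[\S2]{CDMY16}), and we will see that in a fixed $\PP^n$ no bound linear in $g$ is possible.

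The correct bound comes from a problem about lattice vectors. Let
\[
\cP_n=\{a=(a_0,\dots,a_n)\in\ZZ_{\ge0}^{n+1} : \min_i a_i=0,\ \gcd(a_0,\dots,a_n)=1\},
\]
and let $\delta_n(N)$ be the least $d$ for which there are $N$ distinct elements of $\cP_n$ whose sum has all coordinates at most $d$.

\begin{thm}\label{thm:main}
Let $n\ge3$. There is a constant $N_0(n)$ such that the following hold whenever $N=2g+m\ge N_0(n)$.
\begin{enumerate}
\item Let $X$ have genus $g$, let $\Gamma\subset X^\an$ be a finite subgraph with at most $m$ tips, and let $L$ be a line bundle on $X$ with
\[ \deg L\ \ge\ g+\delta_n(N). \]
Then there is a closed embedding $\iota:X\hookrightarrow\PP^n$ with $\iota^*\cO(1)\cong L$ that is faithful on $\Gamma$.
\item There are such $X$ and $\Gamma$, and a line bundle $L$ of degree $g+\delta_n(N)-1$, for which no such embedding exists.
\end{enumerate}
\end{thm}

\noindent Thus, for each $n\ge3$ and all but finitely many $(g,m)$, we obtain the exact answer to the question of Kawaguchi and Yamaki for embeddings in $\PP^n$. Nothing is assumed about the reduction of $X$, the edge lengths of $\Gamma$, or the characteristic. For $n=2$ there is no bound in terms of $g$ and $m$, even for planar graphs; see Example~\ref{eg:plane}.

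\medskip

If we only ask for the existence of a faithful embedding, as in \cite{BPR16}, then we are free to choose $L$, and this saves almost all of the term $g$. Let $d^{\min}_n(g,m)$ be the least $d$ such that every pair $(X,\Gamma)$ as above admits a closed embedding in $\PP^n$ of degree at most $d$ that is faithful on $\Gamma$. Here and below, implied constants depend only on $n$.

\begin{thm}\label{thm:least}
Let $n\ge3$ and $N=2g+m\ge3$. Then
\[ \delta_n(N)\ \le\ d^{\min}_n(g,m)\ \le\ \delta_n(N)+O(N^{1-1/n}), \]
and there is a constant $C(n)$ such that $d^{\min}_n(g,m)=\delta_n(N)$ whenever $m\ge C(n)N^{1-1/n}$. Moreover,
\[
\delta_n(N)=\frac{n}{(n+1)^2}\Big(\frac{n!\,\zeta(n)}{n+1}\Big)^{1/n}N^{1+1/n}+O(N^{1-1/n}\log N).
\]
\end{thm}

\noindent In particular, the degree needed to represent the minimal skeleton of every genus $g$ curve faithfully in $\PP^3$ is $\frac38(3\zeta(3))^{1/3}g^{4/3}+O(g^{2/3}\log g)$.

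\medskip

The superlinear growth is caused entirely by vertices of large valence. This is shown by our third theorem, which has no largeness hypothesis and whose constants do not depend on $n$. We write $\nu(v)$ for the valence of a point $v$ of a skeleton.

\begin{thm}\label{thm:uniform}
Let $n\ge3$.
\begin{enumerate}
\item Let $\Sigma$ be the skeleton of a semistable model of $X$ whose special fiber is reducible with smooth components, and let $V$ and $\cE$ be its sets of vertices and edges. Every line bundle of degree at least
\[ 2g+7|\cE|+\sum_{v\in V}\delta_n(\nu(v)) \]
gives a closed embedding in $\PP^n$ that is faithful on $\Sigma$.
\item For every $N=2g+m\ge3$, the conclusion of Theorem~\ref{thm:main}(1) holds if $\deg L\ge\delta_n(N)+27N$.
\end{enumerate}
\end{thm}

\noindent For instance, degree $33g$ suffices in $\PP^3$ for a trivalent minimal skeleton of a Mumford curve. Some restriction on $N$ is needed in Theorem~\ref{thm:main}(1), because $\delta_n(N)=1$ for $N\le n+1$ while a line bundle of degree $2g$ need not be very ample. We have not made $N_0(n)$ explicit, and we do not know whether the optimal bound is $\max\{2g+1,\,g+\delta_n(N)\}$ in the remaining cases.

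\medskip

The lower bounds are short: the branches at a vertex must leave in distinct primitive directions, and these use up zeros of the coordinate sections. The work lies in attaining them for arbitrary edge lengths and arbitrary $L$. Following \cite{BR15}, we first embed the skeleton by piecewise affine functions and then lift. On the extremal graphs there is no degree to spare. Each loop must therefore be closed up with concave coordinate functions, apart from at most one corner whose position is dictated by $L$, and the lifting may not create any new zeros.

\section{Basic notions and examples}

Let $R$ be the valuation ring of $K$, let $k$ be its residue field, and let $G\subset\RR$ be its value group, which is divisible and dense. We fix $n\ge3$ and write $\cP=\cP_n$ and $\delta=\delta_n$. Let $\be_0,\dots,\be_n$ be the standard basis of $\ZZ^{n+1}$ and $\one=\sum\be_i$. Inequalities between vectors are meant coordinatewise.

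\para{Skeleta}\label{par:skeleta}
We use the structure theory in \cite{BPR13}. A skeleton $\Sigma$ of $X$ is a finite metric graph with edge lengths in $G$, and there is a retraction $\tau:X^\an\to\Sigma$. Any finite set of type-$2$ points of $\Sigma$ is contained in the vertex set of a semistable model with skeleton $\Sigma$. If $g_v$ is the genus of the residue curve at $v$ and $g(\Sigma)$ is the first Betti number, then $g=g(\Sigma)+\sum_v g_v$. Every finite connected metric graph with edge lengths in $G$ is a skeleton of a curve with all $g_v=0$ \cite[Theorem~3.24]{ABBR15}.

A finite subgraph $\Gamma$ that is not a point and has at most $m$ tips lies in a skeleton with exactly $m$ tips. To see this, extend $\Gamma$ slightly so that its leaves have type $2$, and choose a semistable model whose dual graph has $\Gamma$ as a subgraph. Successively contract the rational tails whose vertices are not in $\Gamma$. Each remaining tip of the skeleton is then a tip of $\Gamma$. Further tips can be created by attaching segments at a type-$2$ point that is not a leaf.

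\para{Divisors}\label{par:divisors}
Divisors on $\Sigma$ are always supported on type-$2$ points. A \emph{rational function} on $\Sigma$ is a continuous piecewise affine function $F$ with integer slopes that breaks only at type-$2$ points and takes values in $G$ at all such points. The coefficient of $z$ in $\Div(F)$ is \emph{minus} the sum of the outgoing slopes of $F$ at $z$. Thus $\Div(F)$ is effective on an open edge exactly when $F$ is concave there.

For $f\in K(X)^\times$, the Slope Formula \cite[Theorem~5.15]{BPR13} says that $F=-\log|f|$ is a rational function on $\Sigma$ with $\Div(F)=\tau_*\Div(f)$. Hence a line bundle $L$ determines a divisor class $\tau_*L$ on $\Sigma$. Conversely, every rational function on $\Sigma$ has the form $-\log|f|$ \cite[Corollary~1.2]{BR15}. So every divisor in the class $\tau_*L$ is the retraction of a divisor of $L$, which need not be effective.

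On any finite connected metric graph with edge lengths in $G$, a divisor of degree at least the first Betti number is equivalent to an effective one. This follows by applying Riemann--Roch to a curve with that skeleton and all $g_v=0$.

\para{Faithful maps}
The torus of $\PP^n$ tropicalizes to $\RR^{n+1}/\RR\one$, with lattice $\ZZ^{n+1}/\ZZ\one$. Each primitive vector of this lattice has a unique representative in $\cP$. We call a tuple $F=(F_0,\dots,F_n)$ of rational functions on $\Sigma$ \emph{faithful} if the induced map to $\RR^{n+1}/\RR\one$ is injective and all its slopes are primitive. This says exactly that the map is a homeomorphism and an isometry onto its image.

\begin{lem}\label{lem:perturb}
Let $F$ be faithful and let $D$ be a divisor on $\Sigma$. Suppose that a line bundle $L$ of degree at least $2g+1$ has nonzero sections $s_0,\dots,s_n$ with $\tau_*\Div(s_i)=D+\Div(F_i)$. Then $L$ gives a closed embedding in $\PP^n$ that is faithful on $\Sigma$.
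\end{lem}

\begin{proof}
The functions $-\log|s_i/s_0|$ and $F_i-F_0$ have the same divisor, so they differ by a constant. For $s\in H^0(X,L)$, the function $|s/s_i|$ is bounded on the compact set $\Sigma$. Hence all tuples close to $(s_0,\dots,s_n)$ in the valuation topology define the same map on $\Sigma$. These tuples are Zariski dense in $H^0(X,L)^{n+1}$. Since $L$ is very ample and $n\ge3$, a Zariski general tuple defines a closed embedding, by generic projection \cite[\S IV.3]{Har77}.
\end{proof}

\para{Bouquets}
The extremal graph for our problem is the \emph{bouquet} formed by attaching $g$ circles and $m$ segments to a single point $x$. We assume that its valence $N=2g+m$ is at least $3$.

\begin{prop}\label{prop:lower}
Let $X$ be a curve of genus $g$ having this bouquet as a skeleton $\Sigma$. Suppose that a line bundle $L$ of degree $d$ gives an embedding in $\PP^n$ that is faithful on $\Sigma$. Then $d\ge\delta(N)$. If $\tau_*L$ is the class of $(d-g)x+y_1+\dots+y_g$, with $y_j\neq x$ on the $j$th circle, then $d\ge g+\delta(N)$.
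\end{prop}

\begin{proof}
Choose $D$ in the class $\tau_*L$. The embedding gives a faithful $F$ with $D+\Div(F_i)\ge0$ for all $i$, and we may assume $F(x)=0$. Let $H=\min_iF_i$. At a point where $H=F_j$, the outgoing slopes of $H$ are at most those of $F_j$, so $D'=D+\Div(H)$ is effective. The slopes $a_h$ of $F-H\one$ in the $N$ directions $h$ at $x$ are distinct elements of $\cP$. The coefficient of $x$ in the effective divisor $D+\Div(F_i)$ is $D'(x)-\sum_h a_{h,i}$. Therefore $\delta(N)\le D'(x)\le d$.

Now take $D=(d-g)x+\sum y_j$. It suffices to show that $H$ has no negative outgoing slope at $x$, for then $D'(x)\le d-g$. Around a circle, the slope of $H$ can increase only at $y_j$, and there by at most one. If it started negative, $H$ could not return to its initial value. Along a segment the slope cannot increase at all. If it started negative, $D'$ would be negative at the tip.
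\end{proof}

Since $\tau_*$ is surjective on divisors, this proves Theorem~\ref{thm:main}(2) and the lower bound in Theorem~\ref{thm:least}.

\begin{eg}
The numbers of elements of $\cP_3$ with coordinate sum $1,2,3,4,5$ are $4,6,16,24,48$. By symmetry the sum of these $98$ vectors is $100\cdot\one$, so $\delta_3(98)=100$. Consider a curve of genus $49$ whose minimal skeleton is a bouquet of $49$ circles. It has no embedding in $\PP^3$ of degree at most $2g+1$ that is faithful on this skeleton. It also carries line bundles of degree $3g+1$ that give no such embedding.
\end{eg}

\begin{eg}\label{eg:plane}
This example shows that the degree cannot be bounded in $\PP^2$. Let $\Sigma$ be a theta graph of total length $\lambda$, with a segment of length $\ell$ attached at the middle of each of its three edges. In any plane embedding, one of these segments lies inside a cycle. Suppose that a map $X\to\PP^2$ of degree $d$ tropicalizes isometrically on $\Sigma$. Its two coordinate functions have at most $3d$ break points in total, and their slopes are at most $d$ in absolute value (see \cite{HMY12}). The cycle thus has diameter at most $d\lambda$ in the sup norm. Hence the enclosed segment consists of at most $3d+1$ straight pieces, each of lattice length at most $d\lambda$, and $d(3d+1)\ge\ell/\lambda$.
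\end{eg}

\section{Primitive vectors of small weight}

The \emph{weight} of $a\in\cP$ is $|a|=\sum a_i$. List the weights of the elements of $\cP$ as $w_1\le w_2\le\cdots$, and put $S(N)=w_1+\dots+w_N$. Every positive integer is a weight, so $w_{j+1}\le w_j+1$ and $w_j\le j$. The count below is of the kind that Jarn\'ik \cite{Jar26} used for convex lattice polygons. Set
\[ \gamma=\big(n!\,\zeta(n)/(n+1)\big)^{1/n}. \]

\begin{lem}\label{lem:count}
We have $w_N=\gamma N^{1/n}+O(1)$ and
\[ S(N)=\tfrac{n}{n+1}\gamma N^{1+1/n}+O(N^{1-1/n}\log N). \]
\end{lem}

\begin{proof}
For an integer $r\ge1$, the number of $a\in\ZZ_{\ge0}^{n+1}$ with $\min a_i=0$ and $|a|\le r$ is
\[ \binom{r+n+1}{n+1}-\binom{r}{n+1}=\frac{n+1}{n!}\Big(r+\frac12\Big)^n+O(r^{n-2}). \]
By M\"obius inversion, $\cP$ has $(r/\gamma)^n+O(r^{n-1})$ elements of weight at most $r$. This gives the first assertion.

Write $t_+=\max\{t,0\}$. Integrating the displayed count shows that for real $r\ge1$ the sum of $(r-|a|)_+$ over all nonzero $a$ with $\min a_i=0$ is $T_0(r)=r^{n+1}/n!+O(r^{n-1})$. The same sum over $\cP$ is therefore
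\[ T(r)=\sum_{j\le r}\mu(j)\,j\,T_0(r/j)=\frac{r^{n+1}}{(n+1)\gamma^n}+O(r^{n-1}\log r). \]
Now $S(N)=Nr-T(r)$ for $r=w_N$. The function $Nr-r^{n+1}/((n+1)\gamma^n)$ has a critical point at $\gamma N^{1/n}=w_N+O(1)$ and has second derivative $O(r^{n-1})$. The second assertion follows.
\end{proof}

\begin{lem}\label{lem:delta}
The difference $\delta(N)-S(N)/(n+1)$ lies between $0$ and $N$, and it is $O(1)$.
\end{lem}

\begin{proof}
It is nonnegative because any $N$ distinct elements of $\cP$ have total weight at least $S(N)$. Order $\cP$ by weight in such a way that each orbit under cyclic permutation of the coordinates is listed consecutively. The sum of an orbit of weight $w$ is a multiple of $\one$ and is at most $w\one$. So the sum of the first $N$ vectors is at most $(S(N)/(n+1)+w_N)\one$, and $w_N\le N$.

For the last assertion, assume $N\ge n+1$ and choose $q$ with $n+1\le q\le2n+1$ such that the first $N-q$ vectors form complete orbits. Let $r=w_N$. Cut the interval $[0,qr]$ into $q$ equal intervals $I_1,\dots,I_q$, and also into $n+1$ equal intervals $J_0,\dots,J_n$. For each $j$, the vector of lengths of the $I_j\cap J_i$ has at most two nonzero entries, and so at least two zero entries. Round its entries up, add $4j$ to a nonzero entry, and replace one zero entry by $1$. This produces $q$ elements of $\cP$ with distinct weights greater than $r$, whose sum is $qr\one/(n+1)+O(1)$. Adjoining them to the first $N-q$ vectors gives
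\[ (n+1)\delta(N)\le S(N-q)+qr+O(1)=S(N)+O(1). \qedhere \]
\end{proof}

These two lemmas prove the asymptotic formula for $\delta_n$ in Theorem~\ref{thm:least}. Next we arrange an optimal set of vectors in pairs, which will label the two ends of the loops.

\begin{defn}
A vector $b\in\cP$ is \emph{regular of type $i$} if $b_i=0$ and $b_j\ge3$ for all $j\ne i$. A \emph{pair of type $i$} is an ordered pair $(a,b)$ of distinct elements of $\cP$ such that $b$ is regular of type $i$ and $a_i=0$. The pair is \emph{regular} if $a$ is regular as well.
\end{defn}

\begin{lem}\label{lem:pairs}
For all sufficiently large $M$ there are $M$-element subsets $A,A'\subset\cP$ with
\[ \sum_{a\in A}a\le\delta(M)\one,\qquad \sum_{a\in A'}a\le(\delta(M)+1)\one-2\be_1, \]
such that each of them contains $\lfloor M/2\rfloor$ disjoint pairs, among which there are $M/(2n+2)+O(M^{1-1/n})$ regular pairs of each type.
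\end{lem}

\begin{proof}
Let $A$ be any $M$-element set satisfying the first inequality, and let $r=w_M$. By Lemma~\ref{lem:delta},
\[ \sum_{a\in A}(|a|-r)_+ +\sum_{a\in\cP\smallsetminus A}(r-|a|)_+=\sum_{a\in A}|a|-S(M)=O(1). \]
So $A$ contains all but $O(1)$ of the vectors of weight less than $r$, and its elements have weight at most $r+O(1)$.

For an integer $s$ with $2r/3<s<r-1$, consider the vectors
\[ c_j=(0,\,s-j,\,j+1,\,j,\,0,\dots,0)\in\cP,\qquad 0\le j\le s. \]
For large $M$ we can choose $s$ with $c_0\in A$, whereas $c_s\notin A$ because its weight exceeds $4r/3$. Choose $j$ with $c_j\in A$ and $c_{j+1}\notin A$, and let $A'$ be obtained by replacing $c_j$ with $c_{j+1}$. This changes the sum by $-\be_1+\be_2+\be_3$, so the second inequality holds.

The rest of the argument applies to either set. Only $O(r^{n-1})$ vectors of weight at most $r+O(1)$ are not regular, and only $O(r^{n-1})$ of them have weight at least $r$. By symmetry, the set therefore contains $M/(n+1)+O(M^{1-1/n})$ regular vectors of each type. Partition it into classes $A_0,\dots,A_n$ so that $a_i=0$ for $a\in A_i$. For each $i\ge1$ and large $M$, the set contains a vector whose zero entries are exactly $a_0$ and $a_i$, since $\cP$ has infinitely many such vectors. Place it in $A_0$ or $A_i$ so as to make $|A_i|$ even. Within each class, pair every nonregular vector with a regular one, and pair the remaining regular vectors with each other. At most one vector is left over.
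\end{proof}

\section{Isometric embeddings of skeleta}

As in \cite{CDMY16}, we embed a graph by placing a star at each vertex and joining the stars by paths in general position. To control the degree we need these paths to have concave coordinates.

\para{Concave paths}
Let $\Omega=\{z\in\RR^n: z_1>z_2>0\}$. Distances in $\RR^n$ are taken in the sup norm.

\begin{lem}\label{lem:path}
Let $Z\subset\RR^n$ be a finite union of closed segments, let $P,Q\in G^n$, and put $\xi=Q-P$. Let $\ell\in G$ and $\rho\in\RR$ be positive. Suppose that
\begin{enumerate}
\item[(a)] $0<\xi_1-\xi_2<11\ell/10$, that $|\xi_i|<\ell/10$ for $i\ge2$, and that $\xi_3>-\rho$;
\item[(b)] $Z$ does not meet $P+\Omega$ in some neighborhood of $P$, and does not meet $Q+\Omega$ within distance $2\rho$ of $Q$.
\end{enumerate}
Then there is an injective path $\phi:[0,\ell]\to\RR^n$ from $P$ to $Q$, with primitive slopes and interior disjoint from $Z$, whose coordinates are concave rational functions. Its initial slope is $(3,1,2,\dots,2)$ and its final slope is $-(2,1,\dots,1)$.
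\end{lem}

\begin{proof}
Set $\phi(0)=P$. Let $\phi_2$ have slope $1$ on $[0,\theta]$ and slope $-1$ on $[\theta,\ell]$, where $\theta=(\ell+\xi_2)/2$. This makes every slope of $\phi$ primitive. Let $\phi_1$ have slopes $3,2,1,-1,-2$, with break points $t_1,\dots,t_4$ satisfying
\[ 0<t_1<t_2<\theta<t_3<t_4<\ell. \]
On these six intervals $\psi=\phi_1-\phi_2$ has slopes $2,1,0,2,0,-1$. So the condition $\phi_1(\ell)=Q_1$ reads
\[ t_1+t_2+2(t_3-\theta)-(\ell-t_4)=\xi_1-\xi_2. \]
For $0<t_2<\theta<t_3<9\ell/10$, the quantity $t_2+2(t_3-\theta)$ takes every value in $(0,5\ell/4)$. Hence there are solutions with $t_3<9\ell/10$ and $\ell-t_4<\min\{\rho,2(t_3-\theta)\}$, and with $t_1$ as small as we like.

For $i\ge3$, let $\phi_i$ have slopes $2,1,0,-1$, with break points $0<r_1<r_2<r_3<\ell$. We need $r_1+r_2-(\ell-r_3)=\xi_i$. This can be solved with $\ell-r_3$ slightly larger than $\max\{0,-\xi_i\}$ and with $r_1$ as small as we like. From now on $r_1,r_3$ refer to $i=3$, where we arrange that $\ell-r_3<\min\{\rho,\ell/10\}$.

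We check that $\phi$ is injective. On $[0,t_4]$ the function $\psi$ is nondecreasing, and $\phi_2$ is strictly monotone on each interval where $\psi$ is constant. On $[\theta,\ell]$ the function $\phi_2$ is strictly decreasing. Finally, if $t\le\theta$ and $t'\ge t_4$, then $\psi(t)\le\psi(\theta)<\psi(\ell)\le\psi(t')$.

For $0<t\le\max\{t_1,r_1\}$, the point $\phi(t)$ lies in $P+\Omega$ and is as close to $P$ as we like. For $\min\{t_4,r_3\}\le t<\ell$ we have $t>t_3$ and $\ell-t<\rho$, so $\phi(t)$ lies in $Q+\Omega$ within distance $2\rho$ of $Q$. By (b), these points are not in $Z$.

For the remaining $t\in(0,\ell)$ we have $\phi_1(t)=ct+\alpha$ and $\phi_3(t)=c't+\alpha'$, where these are \emph{inner} affine pieces, that is, neither first nor last. Also $t=\lambda(\phi_2(t))$ for one of two fixed affine functions $\lambda$. If $\phi(t)\in Z$, then $(\alpha,\alpha')$ lies in the image of $Z$ under the affine map
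\[ z\mapsto\big(z_1-c\lambda(z_2),\ z_3-c'\lambda(z_2)\big). \]
This image is closed and nowhere dense in $\RR^2$. The intercepts of the inner pieces of all the $\phi_i$ can be varied independently by small amounts, without affecting the endpoints of $\phi$ or the strict inequalities above. We may therefore choose them in $G$ and outside these finitely many nowhere dense sets. The break points then lie in $G$, and the interior of $\phi$ misses $Z$.
\end{proof}

\para{Decompositions and labels}\label{par:decomp}
Let $\Sigma$ be a skeleton that is not a point. A \emph{decomposition} of $\Sigma$ consists of a connected subgraph $\Sigma_0$, with vertex set $V$ and edge set $\cE$, and a vertex $x\in V$, such that:
\begin{itemize}
\item $V$ consists of type-$2$ points and contains all points of positive genus;
\item no edge in $\cE$ is a loop;
\item $\Sigma$ is obtained from $\Sigma_0$ by attaching at $x$ some circles, called \emph{petals}, and some segments, called \emph{legs}.
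\end{itemize}
We allow $\Sigma_0=\Sigma$ and $\Sigma_0=\{x\}$. The interior of a petal is the complement of $x$ in it. Valences and tangent directions always refer to $\Sigma$.

A \emph{labeling} assigns, for each $v\in V$, distinct vectors $a_h\in\cP$ to the tangent directions $h$ at $v$, in such a way that the two labels of each petal form a pair $(a,b)$. In addition some petals $e$ are \emph{marked}, including all those whose pair is not regular. A marked petal carries a type-$2$ point $y_e\ne x$, which is reached from $x$ in the direction labeled $a$ after at most half the length of $e$.

\begin{prop}\label{prop:embed}
Given a labeling, there are a faithful $F=(F_0,\dots,F_n)$ and an effective divisor $B$, consisting of seven points (counted with multiplicity) in the interior of each edge in $\cE$, such that:
\begin{enumerate}
\item the slope of $F$ in each direction $h$ at each $v\in V$ is $a_h$;
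\item $B+\sum_{e\text{ marked}}y_e+\Div(F_i)$ is effective outside $V$, for every $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose positive $\epsilon,\eta\in G$, with $\eta$ small compared to the lengths of all edges, legs and petals and to the distances from $x$ to the $y_e$, and with $\epsilon$ small compared to $\eta$. For $a\in\cP$ choose an index $j(a)$ at which $a$ is largest, put $\epsilon_a=\epsilon/a_{j(a)}$, and define the \emph{spoke}
\[
\sigma_a(t)=\begin{cases} ta & 0\le t\le\epsilon_a,\\ \epsilon_a a+(t-\epsilon_a)\be_{j(a)} & t\ge\epsilon_a.\end{cases}
\]
Its slopes are primitive, and its coordinates are concave and nondecreasing. Every point of a spoke has smallest coordinate $0$. A nonzero point with all coordinates at most $\epsilon$ is a positive multiple of $a$. Any other nonzero point has exactly one coordinate larger than $\epsilon$, and replacing that coordinate by $\epsilon$ gives $\epsilon_aa$. Hence, modulo $\RR\one$, the spokes are injective and meet only at the origin.

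Number the vertices $v_0=x,v_1,v_2,\dots$ and set $F(v_j)=j\eta\,(0,2,1,\dots,1)$. In the direction $h$ at $v$, put $F=F(v)+\sigma_{a_h}(t)$, where $t$ is the distance traveled, on the following range:
\begin{itemize}
\item up to $t=2\epsilon$ on an edge in $\cE$, and all the way on a leg;
\item up to $y_e$ in the direction labeled $a$ on a marked petal;
\item up to $t=\epsilon_{a_h}$ in every other direction on a petal.
\end{itemize}
The spokes at $x$ stay within $\epsilon$ of the rays $\RR_{\ge0}\be_i$. The other spokes stay within $3\epsilon$ of their centers, which are distinct and do not lie on these rays modulo $\RR\one$. So we have embedded a forest.

It remains to fill one gap in each edge in $\cE$ and in each petal. We do this one gap at a time with Lemma~\ref{lem:path}, using the coordinates $z_1-z_0,\dots,z_n-z_0$ on $\RR^{n+1}/\RR\one$. The set $Z$ is the image of everything defined so far, $\ell$ is the length of the gap, and $P,Q$ are the ends of the two spokes. Near $P$ and $Q$, the set $Z$ consists only of the last segments of these spokes.

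Consider an edge from $v_j$ to $v_{j'}$ with $j<j'$. Then $Q-P=(j'-j)\eta\,(2,1,\dots,1)+O(\epsilon)$, so (a) holds for every $\rho$. The set $Z$ leaves $P$ and $Q$ in the negative of a coordinate direction or in the direction $(1,\dots,1)$, so (b) holds for small $\rho$. Let $\phi$ be the resulting path. Join the two given values of $F_0$ by a function $\chi$ with slopes $1,-1$, and put $F=(0,\phi)+\chi\one$ on the gap. The coefficient of $\Div(F_i)$ is at least $-4$ at the start of the gap and at least $-3$ at its end. We give $B$ the coefficients $4$ and $3$ at these two points.

Now consider a petal with pair $(a,b)$. For this step, permute the coordinates so that the pair has type $0$ and $j(a)=1$. If the petal is unmarked, we also arrange that $a_2<a_1$; this is possible because the nonzero entries of a regular vector are not all equal. Both spokes lie in the hyperplane $z_0=0$. Let $Q$ be the end of the spoke of $a$. The set $Z$ leaves $Q$ in the direction $-a$ or $-\be_1$, so we can fix $\rho$ satisfying the condition at $Q$ in (b). Next shorten the spoke of $b$ so that it ends at $P=\epsilon'b$, with $\epsilon'\in G$ positive and very small. Then (b) holds, and $\xi_3\ge-\epsilon'b_3>-\rho$. Also $|\xi_i|\le\epsilon$ for $i\ge2$. If the petal is unmarked, then $\xi_1-\xi_2$ is close to $\epsilon_a(a_1-a_2)\in(0,\epsilon]$. If it is marked, with $y_e$ at distance $\ell_1$ from $x$, then $\xi_1-\xi_2=\ell_1+O(\epsilon)$ and $\ell\ge\ell_1-\epsilon'$. In both cases (a) holds, and we put $F=(0,\phi)$ on the gap.

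At $P$ the slope changes from $b\ge(0,3,\dots,3)$ to $(0,3,1,2,\dots,2)$, so every $F_i$ is concave there. At $Q$ the vector of coefficients of the $\Div(F_i)$ is $a-(0,2,1,\dots,1)\ge0$ in the unmarked case, and $\be_1-(0,2,1,\dots,1)\ge-\one$ in the marked case, where $Q=F(y_e)$. This proves (2) on the petal.
\end{proof}

\section{Lifting effective divisors}

Fix a decomposition of $\Sigma$. A \emph{lift} of an effective divisor $E$ on $\Sigma$ is an effective divisor on $X$ that retracts to $E$. We call $E$ \emph{admissible} if it is effective, meets the interior of every edge in $\cE$, and satisfies $E(v)\ge2g_v$ for all $v\in V$. Let $T(E)$ be the set of petals whose interior does not meet $E$.

The first part of the next proposition is close to the lifting theorem of Jell \cite[Theorem~3.2]{Jel20} for Mumford curves. We prove it as in \cite{KY21}, by lifting sections from the special fiber of a suitable model.

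\begin{prop}\label{prop:lift}
\begin{enumerate}
\item Let $E$ be an admissible divisor in the class $\tau_*L$, and suppose that $E(x)\ge2g_x+2|T(E)|$. Then $E$ has a lift in $|L|$.
\item Let $E_0,\dots,E_n$ be linearly equivalent admissible divisors such that the sets $T(E_i)$ are pairwise disjoint. Then the $E_i$ have linearly equivalent lifts.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (\ref{par:divisors}) there is a divisor $\tilde D$ of $L$ with $\tau_*\tilde D=E$. Choose a semistable $R$-model $\cX$ with skeleton $\Sigma$ whose vertex set contains $V$, the retraction of the support of $\tilde D$, and an interior point of each petal. Write $\bar\cX$ for its special fiber and $C_z$ for the component at a vertex $z$. The closure of $\tilde D$ lies in the smooth locus of $\cX$. It defines a line bundle $\cL$ whose reduction $\bar\cL$ has degree $E(z)$ on $C_z$. If the reduction of a section of $\cL$ vanishes at no node of $\bar\cX$, then it vanishes on no component, and the divisor of the section on $X$ is a lift of $E$. By cohomology and base change, it thus suffices to show that $H^1(\bar\cX,\bar\cL)=0$ and that $\bar\cL$ has a section vanishing at no node.

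Let $Y_v=C_v$ for $v\in V\smallsetminus\{x\}$, and let $Y_x$ be the union of $C_x$ and the components over the petals in $T(E)$. These curves are disjoint. The other components form chains $Y_e$ of rational curves, one for each edge in $\cE$, each leg, and each petal not in $T(E)$. On such a chain all degrees of $\bar\cL$ are nonnegative, so $H^1(Y_e,\bar\cL)=0$. If the chain is attached at two points, then some degree is positive.

On a rational component of positive degree we can prescribe the values of a section at two points, and on one of degree zero a nonzero section vanishes nowhere. So any values at the attaching points of $Y_e$ extend over $Y_e$, and nonzero values extend to a section vanishing at no node. We conclude that restriction gives an isomorphism
\begin{equation}\label{eq:H1}
H^1(\bar\cX,\bar\cL)\ \cong\ \bigoplus_{v\in V}H^1(Y_v,\bar\cL),
\end{equation}
and that sections on the $Y_v$ vanishing at no node of $\bar\cX$ extend to a section on $\bar\cX$ with the same property. These two facts use only the admissibility of the multidegree.

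The bundle $\bar\cL$ is trivial on the chains in $Y_x$. Contracting them turns $Y_x$ into an integral nodal curve of arithmetic genus $g_x+|T(E)|$, without changing the cohomology of $\bar\cL$. On an integral nodal curve, a line bundle of degree at least twice the arithmetic genus is globally generated and has vanishing $H^1$, by Serre duality. This applies at every $v\in V$ and proves (1).

(2) Choose linearly equivalent divisors $\tilde D_i$ on $X$ with $\tau_*\tilde D_i=E_i$, and a model $\cX$ as above for all of them. Let $\cL_i$ be the resulting line bundles. Pick one node $q_e$ over each petal $e$. Given scalars $\lambda_e\in k^\times$, let $\cN$ be the line bundle on $\bar\cX$ obtained from the trivial one by multiplying the gluing at $q_e$ by $\lambda_e$.

Since $E_i(v)\ge2g_v$, we can choose sections of $\bar\cL_i$ on the curves $C_v$, $v\in V$, that vanish at no node. For $e\in T(E_i)$, the section on $C_x$ extends over the chain of $e$ as a section of $\bar\cL_i\otimes\cN$ for exactly one value of $\lambda_e$. The sets $T(E_i)$ are disjoint, so one choice of $\cN$ works for all $i$. We obtain sections of $\bar\cL_i\otimes\cN$ on $\bar\cX$ vanishing at no node. Let $\bar E_i$ be their divisors.

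Let $J=\Pic^0_{\cX/R}$, which is a smooth group scheme over $R$ \cite[Theorem~9.4/1]{BLR90}. Let $d$ be the common degree of the $E_i$. Let $U_i$ be the $d$th symmetric power of the smooth locus of $\cX/R$, with the components of the special fiber of multidegree other than $E_i$ removed. The maps $U_i\to J$ given by $\mathcal D\mapsto\cO(\mathcal D)\otimes\cL_i^{-1}$ induce a morphism of smooth $R$-schemes
\[ \alpha:U_0\times\dots\times U_n\longrightarrow J^{n+1}/J\cong J^n, \]
where $J$ is embedded diagonally. It sends $(\bar E_0,\dots,\bar E_n)$ to the identity.

We claim that $\alpha$ is smooth at this point. The differential of $U_i\to J$ at $\bar E_i$ is the coboundary $H^0(\cO_{\bar E_i}(\bar E_i))\to H^1(\bar\cX,\cO)$, whose cokernel is $H^1(\bar\cX,\cO(\bar E_i))$. So we must show that
\[ H^1(\bar\cX,\cO)\longrightarrow\bigoplus_i H^1(\bar\cX,\cO(\bar E_i)) \]
is surjective. Normalizing $\bar\cX$ at $q_e$ gives a coboundary class $\omega_e\in H^1(\bar\cX,\cO)$. Apply \eqref{eq:H1} to $\cO(\bar E_i)$, with the curves $Y_v$ defined by $E_i$. If $e\notin T(E_i)$, then $\omega_e$ restricts to zero on every $Y_v$, so its image in the $i$th summand is zero. The images of the $\omega_e$ with $e\in T(E_i)$ span the $i$th summand, because $H^1(C_v,\cO(\bar E_i))=0$ for all $v\in V$ and hence $H^1$ vanishes once $Y_x$ is normalized at these $q_e$. Since the $T(E_i)$ are disjoint, the claim follows.

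As $R$ is henselian, the fiber of $\alpha$ over the identity section has an $R$-point through $(\bar E_0,\dots,\bar E_n)$. Its generic fiber consists of lifts $\tilde E_i$ of the $E_i$ such that the class of $\tilde E_i-\tilde D_i$ is independent of $i$.
\end{proof}

\section{Faithful embeddings of optimal degree}

\para{The cost of a decomposition}
For a decomposition of $\Sigma$, let $p$ be the number of petals, let $M=\nu(x)$, and put
\[ \beta=7|\cE|+\sum_{v\in V}\big(\delta(\nu(v))+2g_v\big). \]
Petals and legs contribute to $\beta$ only through the valence of $x$.

\begin{prop}\label{prop:degree}
There are constants $M_0$ and $C_0$, depending only on $n$, such that the following hold for every decomposition with $p=0$ or $M\ge M_0$.
\begin{enumerate}
\item Every line bundle $L$ of degree $d\ge\max\{2g+1,\ \beta+g(\Sigma)\}$ gives a closed embedding in $\PP^n$ that is faithful on $\Sigma$.
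\item For every integer $d\ge\max\{2g+1,\ \beta,\ \beta+p-M/2+C_0M^{1-1/n}\}$, some line bundle of degree $d$ gives such an embedding.
\end{enumerate}
\end{prop}

\begin{proof}
At each $v\in V\smallsetminus\{x\}$ choose labels whose sum is at most $\delta(\nu(v))\one$. If $p=0$, do the same at $x$.

(1) Choose a divisor in the class $\tau_*L$. Its part in the interior of a petal $e$ is equivalent to a point $z_e\in e$ plus a multiple of $x$. Call $e$ \emph{trivial} if $z_e=x$, and let $t$ be the number of trivial petals. Once pairs have been assigned to the petals, we define markings and divisors $D_e$ as follows.
\begin{itemize}
\item A nontrivial petal is marked at $y_e=z_e$, with the label $a$ on a shortest arc from $x$ to $z_e$. We set $D_e=y_e$.
\item A trivial petal with a regular pair is unmarked. We set $D_e=0$.
\item Any other trivial petal is marked at its midpoint $y_e$. We set $D_e=2y_e$, which is equivalent to $2x$.
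\end{itemize}
Then the class $\tau_*L-\sum D_e$ has a representative supported on $\Sigma_0$. Let $t_i$ be the number of unmarked petals whose pair has type $i$, and let $u$ be the number of marked trivial petals. We claim that the labels at $x$ can be chosen so that
\begin{equation}\label{eq:budget}
\sum_{h\text{ at }x}a_{h,i}+2t_i\ \le\ \delta(M)+t-2u\qquad\text{for all } i.
\end{equation}

This is clear if $p=0$. Otherwise we take the labels from one of the sets of Lemma~\ref{lem:pairs}. We only specify the pairs given to the trivial petals; the remaining pairs and vectors are distributed arbitrarily.

If $t=1$, use $A'$ and give the trivial petal a regular pair of type $1$. Then $u=0$ and \eqref{eq:budget} is the inequality satisfied by $A'$. If $t\ne1$ and $t\le M/3$, use $A$ and give the trivial petals regular pairs, spread as evenly as possible over the types. There are enough of these for large $M$. Then $u=0$ and $2t_i\le2\lceil t/4\rceil\le t$. If $t>M/3$, use $A$ and assign the pairs arbitrarily. Then $2t_i+2u\le M/4+O(M^{1-1/n})\le t$ for large $M$. This proves the claim.

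Let $F$ and $B$ be given by Proposition~\ref{prop:embed}. The divisor
\[ D^\circ=\sum_eD_e+B+\sum_{v\in V}\big(\delta(\nu(v))+2g_v\big)v+(t-2u)x \]
has degree $\beta+p$, since $\sum D_e$ has degree $p-t+2u$. So $\tau_*L-D^\circ$ is represented by a divisor on $\Sigma_0$ of degree at least $g(\Sigma)-p=g(\Sigma_0)$. By (\ref{par:divisors}) it is represented by an effective divisor $B'$ on $\Sigma_0$. Put $D=D^\circ+B'$ and $E_i=D+\Div(F_i)$.

By Proposition~\ref{prop:embed} and \eqref{eq:budget}, each $E_i$ is effective, with $E_i(v)\ge2g_v$ for all $v\in V$ and $E_i(x)\ge2g_x+2t_i$. On the interior of an edge or petal with labels $a$ and $b$, the degree of $\Div(F_i)$ is $a_i+b_i$. Hence $E_i$ is admissible, and $T(E_i)$ is the set of the $t_i$ unmarked petals of type $i$. By Proposition~\ref{prop:lift}(1) every $E_i$ has a lift in $|L|$, and Lemma~\ref{lem:perturb} finishes the proof.

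(2) If $p>0$, label the directions at $x$ by the set $A$ of Lemma~\ref{lem:pairs}, giving regular pairs to as many petals as possible. Mark the other petals at their midpoints. For suitable $C_0$, their number is at most $\max\{0,\,p-M/2+C_0M^{1-1/n}\}$. With $F$ and $B$ from Proposition~\ref{prop:embed}, let
\[ D=\sum_{e\text{ marked}}y_e+B+\sum_{v\in V}\big(\delta(\nu(v))+2g_v\big)v+cx, \]
where $c\ge0$ is chosen to make the degree $d$. As before, the divisors $E_i=D+\Div(F_i)$ are admissible and $T(E_i)$ consists of the unmarked petals of type $i$. These sets are disjoint, so Proposition~\ref{prop:lift}(2) and Lemma~\ref{lem:perturb} apply.
\end{proof}

The last step is to show that the bouquet is the most expensive graph. Lowering the largest valence by one adds a bounded number of edges, but saves an amount of order $N^{1/n}$.

\begin{lem}\label{lem:cost}
Let $\Sigma$ be a skeleton that is not a point and has exactly $m$ tips, and suppose that $N=2g+m\ge3$.
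\begin{enumerate}
\item There is a decomposition with $p=0$ and $\beta+g(\Sigma)\le\delta(N)+27N$.
\item If $N$ is sufficiently large in terms of $n$, there is a decomposition with $M\le N$ and $\beta+(N-M)\le\delta(N)$, such that $p=0$ or $M>N/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa(v)=2g_v-2+\nu(v)$, and let $W$ be the set of points where $\kappa>0$. The sum of $\kappa$ over $\Sigma$ is $2g-2$, and $\kappa$ is negative only at the tips, where it is $-1$. So $\sum_{v\in W}\kappa(v)=N-2$. For $v\in W$ we have $\nu(v)\le\kappa(v)+2\le3\kappa(v)$ and $g_v\le\kappa(v)$. Let $x\in W$ have the largest valence $M$, and put
\[ \Delta=N-M=2g_x+\sum_{v\in W\smallsetminus\{x\}}\kappa(v)\ \ge\ 0. \]
The average $\bar w(j)=S(j)/j$ is nondecreasing and at most $j$. Hence
\begin{equation}\label{eq:vertex}
S(\nu(v))\le\kappa(v)\,\bar w(M)+2\nu(v)\qquad\text{for } v\in W.
\end{equation}

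(1) Take $\Sigma_0=\Sigma$. Let $V$ consist of $W$, the tips, and the midpoints of the resulting loop edges. Every edge has an endpoint in $W$, so $|\cE|\le\sum_W\nu(v)\le3N$. There are at most $g+m$ vertices outside $W$, and $\delta(\nu(v))=1$ for each of them. By Lemma~\ref{lem:delta} and \eqref{eq:vertex},
\[ \sum_{v\in W}\delta(\nu(v))\le\frac{S(N)+6N}{n+1}+3N\le\delta(N)+\frac92N. \]
Since $g(\Sigma)+2\sum g_v\le2g$ and $3g+m\le\frac32N$, we get $\beta+g(\Sigma)\le\delta(N)+27N$.

(2) If $M\le N/2$, use the decomposition just described. If $M>N/2$, modify it by declaring the loops at $x$ to be petals and the edges from $x$ to a tip to be legs. Then every edge in $\cE$ has an endpoint in $W\smallsetminus\{x\}$, so $|\cE|\le3\Delta$. In both cases $|\cE|$, $|V|-1$ and $\sum g_v$ are $O(\Delta)$.

If $\Delta=0$, then $\Sigma$ is a bouquet with $g_x=0$, and $\beta=\delta(N)$. If $\Delta\ge1$, then Lemma~\ref{lem:delta} and \eqref{eq:vertex} give
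\[ (n+1)(\beta+\Delta)\le S(M)+\Delta\,\bar w(M)+O(\Delta)=N\bar w(M)+O(\Delta), \]
while $(n+1)\delta(N)\ge N\bar w(N)$. It remains to show that $N(\bar w(N)-\bar w(M))/\Delta$ tends to infinity with $N$, uniformly in $M<N$. If $M\le N/2$, it is at least $\bar w(N)-\bar w(\lfloor N/2\rfloor)$. If $M>N/2$, it equals
\[ \frac1\Delta\sum_{j=M+1}^N\big(w_j-\bar w(M)\big)\ \ge\ w_M-\bar w(M). \]
By Lemma~\ref{lem:count}, $w_j\sim\gamma j^{1/n}$ and $\bar w(j)\sim\frac{n}{n+1}\gamma j^{1/n}$, so both lower bounds have order $N^{1/n}$.
\end{proof}

\para{Proofs of the main theorems}
If $\Gamma$ is a point, then every embedding meeting the torus is faithful on it, and degree $2g+1$ suffices. Otherwise, by (\ref{par:skeleta}), we may replace $\Gamma$ by a skeleton $\Sigma$ with exactly $m$ tips. Note that $\delta(N)\ge N+1\ge2g+1$ for large $N$, by Lemmas~\ref{lem:count} and~\ref{lem:delta}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
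For (1), apply Proposition~\ref{prop:degree}(1) with $\Sigma_0=\Sigma$, and use $g(\Sigma)+2\sum g_v\le2g$. For (2), apply it to the decomposition of Lemma~\ref{lem:cost}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $N$, the decomposition of Lemma~\ref{lem:cost}(2) satisfies the hypothesis of Proposition~\ref{prop:degree}, and $\beta+g(\Sigma)\le\delta(N)+g$. This proves (1). Part (2) is contained in Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Only the upper bounds remain. By Theorem~\ref{thm:uniform}(2), and by taking $C(n)$ large, we may assume that $N$ is large. Use the decomposition of Lemma~\ref{lem:cost}(2). Since $p\le g=(N-m)/2$, we have
\[ \beta+p-M/2\ \le\ \beta+(N-M)/2-m/2\ \le\ \delta(N)-m/2. \]
Proposition~\ref{prop:degree}(2) therefore gives a faithful embedding of degree
\[ \delta(N)+\max\big\{0,\ \lceil C_0N^{1-1/n}-m/2\rceil\big\}. \]
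This is $\delta(N)+O(N^{1-1/n})$, and it equals $\delta(N)$ when $m\ge2C_0N^{1-1/n}$.
\end{proof}

\end{document}
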